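\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Extremal Anti-de Sitter Black Rings]{Existence and Nonexistence of Extremal Anti-de Sitter Black Ring Horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal vacuum black rings are known not to exist when the cosmological constant is positive. We extend this to a negative cosmological constant, in all dimensions, for rings with two independent symmetries of which one rotates the ring. We then prove that the symmetry hypothesis cannot be removed. In every dimension $D\geq 5$ there are infinitely many smooth vacuum near-horizon geometries with negative cosmological constant and horizon topology $S^1\times S^{D-3}$. They are non-uniform along the circle, and in five dimensions they have exactly one rotational symmetry.
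\end{abstract}
\maketitle

\noindent The black ring of Emparan and Reall \cite{ER} has a doubly spinning generalization \cite{PS} with a regular extremal limit. It is natural to ask whether such an extremal horizon survives the introduction of a cosmological constant $\Lambda$. Khuri and Woolgar \cite{KW} showed that for $\Lambda>0$ it does not, in any dimension and regardless of symmetry. For $\Lambda<0$, Lucietti \cite{Lucietti} reached the same conclusion for five-dimensional vacuum rings with $U(1)^2$ symmetry. This left open the anti-de Sitter problem in higher dimensions, and also in five dimensions with less symmetry. We find that the obstruction persists in all dimensions for symmetric rings, but that it disappears once the ring is allowed to be non-uniform.

Some terminology is needed to state the results. We work with the vacuum equations
\begin{equation}\label{einstein}
R_{\mu\nu}=\Lambda g_{\mu\nu}
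\end{equation}
in dimension $D=n+2\geq 5$. As in \cite{KW}, a \textit{black ring} is a regular solution containing a Killing horizon with cross-section $\cH=S^1\times\Sigma$, where $\Sigma$ is any closed connected manifold. No asymptotic condition is imposed. The ring is \textit{extremal} if its surface gravity vanishes. A \textit{symmetry} is a vector field on $\cH$ which preserves the induced metric $\gamma$ and the rotation 1-form $h$ appearing in \eqref{nhg} below. Every spacetime Killing field that is tangent to $\cH$ and commutes with the horizon generator yields a symmetry. Let $z\in\R/2\pi\mathbb{Z}$ be the coordinate on $S^1$. We say that a symmetry $Y$ \textit{rotates the ring} if $\int_\cH dz(Y)\neq 0$. For the generator of a circle action, this means that the orbits wind around the $S^1$ factor.

\begin{theorem}\label{thm1}
Let $D\geq 5$ and $\Lambda\neq 0$. No extremal vacuum black ring has two linearly independent symmetries of which one rotates the ring.
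\end{theorem}

\begin{theorem}\label{thm2}
Let $D\geq 5$ and $\Lambda<0$. There exist infinitely many smooth vacuum near-horizon geometries with cross-section $S^1\times S^{D-3}$, whose horizon areas are distinct and tend to zero. They are invariant under $U(\lfloor (D-2)/2\rfloor)$, but none of their symmetries rotates the ring. When $D=5$ their space of symmetries is one-dimensional.
\end{theorem}

A near-horizon geometry is itself a solution of \eqref{einstein} with a degenerate Killing horizon. Combining Theorem \ref{thm2} with \cite{KW}, and with the extremal Kerr and Myers-Perry strings at $\Lambda=0$, we therefore obtain a complete answer to the question above: \textit{in every dimension $D\geq 5$, extremal vacuum horizons of topology $S^1\times S^{D-3}$ exist if and only if $\Lambda\leq 0$.} This is a statement about horizons. We do not claim that the new ones extend to black holes which are asymptotically anti-de Sitter.

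Theorem \ref{thm1} contains the result of \cite{Lucietti} for smooth horizons. Indeed, the orbit space of an effective $U(1)^2$ action on $S^1\times S^2$ is an interval, so the fundamental group is generated by loops in the two end orbits, and some generator of the action must rotate the ring. The proof in \cite{Lucietti} rests on the reduction to ordinary differential equations in \cite{KL09}. With two symmetries no such reduction is available for $D>5$. Other earlier nonexistence results concern supersymmetric rings in five-dimensional minimal gauged supergravity \cite{GGS,KLR}. Away from extremality, anti-de Sitter rings have been constructed perturbatively \cite{CER} and numerically \cite{FT}. To our knowledge, Theorem \ref{thm2} gives the first extremal vacuum horizons with $\Lambda\neq0$ and topology $S^1\times S^{D-3}$.

Both proofs take place on the horizon. Recall \cite{KL13} that a degenerate Killing horizon has a near-horizon limit
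\begin{equation}\label{nhg}
g_{NH}=r^2F\,dv^2+2\,dv\,dr+2r\,h_a\,dx^a dv+\gamma_{ab}\,dx^adx^b ,
\end{equation}
and that this metric solves \eqref{einstein} exactly when
\begin{equation}\label{nhe}
R_{ab}=\frac12h_ah_b-\nabla_{(a}h_{b)}+\Lambda\gamma_{ab},\qquad
F=\frac12|h|^2-\frac12\nabla_ah^a+\Lambda .
\end{equation}
We identify vector fields with 1-forms by means of $\gamma$, and integrals are taken with respect to the volume measure of $\gamma$ unless another measure is shown. The following result of Dunajski and Lucietti is our starting point.

\begin{theorem}[{\cite{DL}}]\label{thmDL}
Let $(\gamma,h)$ solve \eqref{nhe} with $\Lambda\leq0$ on a closed connected orientable manifold. There is a function $\Gamma>0$, unique up to scale, such that $K=\Gamma h+d\Gamma$ is divergence free. The field $K$ is Killing (possibly zero), and $K(\Gamma)=0$.
\end{theorem}

For a Killing field $K$ and $h=(K-d\Gamma)/\Gamma$, the first equation of \eqref{nhe} reads
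\begin{equation}\label{nhe2}
\ric(\gamma)=\frac{\nabla^2\Gamma}{\Gamma}+\frac{K\otimes K-d\Gamma\otimes d\Gamma}{2\Gamma^2}+\Lambda\gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \cite[Theorem 1]{KW} there are no extremal vacuum rings with $\Lambda>0$, so let $\Lambda<0$. If $\cH$ is not orientable, lift all data to its orientation cover. Let $Y$ be any symmetry. Its flow preserves $\Gamma$ up to scale by uniqueness, and it preserves $\int\Gamma$. Hence $Y(\Gamma)=0$ and $[Y,K]=0$. Differentiating $Y(\Gamma)=0$ gives $Y^a\nabla_a\nabla_b\Gamma=\nabla^a\Gamma\,\nabla_aY_b$. Together with $\nabla^a\nabla_aY_b=-R_{ab}Y^a$ and \eqref{nhe2}, this yields
\begin{equation*}
\nabla^a(\Gamma\nabla_aY_b)=-\frac{\langle K,Y\rangle}{2\Gamma}K_b-\Lambda\Gamma Y_b .
\end{equation*}
Thus for every 1-form $\eta$ we have
\begin{equation}\label{key}
\int_\cH\Gamma\langle dY,d\eta\rangle=\int_\cH\left(\frac{\langle K,Y\rangle}{\Gamma}\,\eta(K)+2\Lambda\Gamma\,\eta(Y)\right).
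\end{equation}
We apply this identity three times.

First, let $\alpha$ be the harmonic 1-form cohomologous to $dz$. Killing fields preserve $\alpha$, so $\alpha(Y)$ is a constant, equal to the mean value of $dz(Y)$. The choice $\eta=\alpha$ gives
\begin{equation}\label{balance}
\alpha(K)\int_\cH\frac{\langle K,Y\rangle}{\Gamma}=-2\Lambda\,\alpha(Y)\int_\cH\Gamma .
\end{equation}
Since some symmetry rotates the ring, $\alpha(K)\neq0$. In particular $K$ has no zeros.

Next, put $\nu=K/|K|^2$. This 1-form is $K$-invariant and $\nu(K)=1$, so $\iota_Kd\nu=0$. It follows that $d\nu$ is orthogonal to the first term of $dK=d|K|^2\wedge\nu+|K|^2d\nu$. Take $Y=K$ and $\eta=\nu-\alpha/\alpha(K)$. Then $\eta(K)=0$, and \eqref{key} becomes $\int\Gamma|K|^2|d\nu|^2=0$. Hence $\nu$ is closed.

Finally, write an arbitrary symmetry as $Y=\langle K,Y\rangle\nu+\omega$. The form $\omega$ is $K$-invariant with $\omega(K)=0$, so $\iota_Kd\omega=0$. Moreover $dY=d\langle K,Y\rangle\wedge\nu+d\omega$. With $\eta=\omega$ we obtain
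\begin{equation*}
\int_\cH\Gamma|d\omega|^2=2\Lambda\int_\cH\Gamma|\omega|^2 ,
\end{equation*}
and therefore $\omega=0$. So $Y=\varphi K$ for a function $\varphi$, and Killing's equation $K_{(a}\nabla_{b)}\varphi=0$ makes $\varphi$ constant. Every symmetry is thus a multiple of $K$, contrary to hypothesis.
\end{proof}

Equation \eqref{balance} gives no information when no symmetry rotates the ring, and this suggests where to look for solutions. We will perturb the throat of an extremal Kerr or Myers-Perry string by a mode which oscillates along the string. That a negative mode of the Lichnerowicz operator leads to non-uniform strings is an idea of Gregory and Laflamme \cite{GL} and Gubser \cite{Gubser}; see \cite{KKR} for rotating strings, and \cite{HKS} for a related branching of charged near-horizon geometries. Here the perturbation cannot be continued at $\Lambda=0$, where the universal cover of a ring horizon must split off a line \cite{KWW}. We therefore treat $\Lambda$ as an unknown, and it will become negative at second order.

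We first reduce the spacetime calculus to a compact manifold. Let $K$ generate a circle action on a closed connected manifold $M$. Given a constant $A<0$, and a $K$-invariant function $\Gamma>0$ and metric $\gamma$, consider on $\R^2\times M$ the metric
\begin{equation}\label{ansatz}
g=\Gamma g_A+\gamma_{ab}\,e^ae^b,\qquad g_A=Ar^2dv^2+2\,dv\,dr,\qquad e^a=dx^a+rK^adv .
\end{equation}
Replacing $r$ by $r/\Gamma$ puts $g$ in the form \eqref{nhg}, with $h=(K-d\Gamma)/\Gamma$. As observed in \cite{DL}, it has the Killing fields
\begin{equation*}
K,\qquad\partial_v,\qquad v\partial_v-r\partial_r,\qquad \tfrac12v^2\partial_v+(A^{-1}-rv)\partial_r-A^{-1}vK .
\end{equation*}
Call a tensor \textit{admissible} if these fields preserve it. Such a tensor is determined by its values at $v=r=0$, where invariance under $v\partial_v-r\partial_r$ removes all components of nonzero boost weight. Consequently admissible functions, 1-forms and symmetric 2-tensors are precisely those of the form $\varphi$, $\eta_ae^a$ and $k=k_0g_A+\hat k_{ab}e^ae^b$, with $\varphi,\eta,k_0,\hat k$ defined on $M$ and $K$-invariant. We write $k=(k_0,\hat k)$, so that $g=(\Gamma,\gamma)$. For admissible $k$ and $X$,
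\begin{equation}\label{calculus}
\begin{aligned}
|k|_g^2&=2\Gamma^{-2}k_0^2+|\hat k|_\gamma^2, &\qquad \tr_gk&=2\Gamma^{-1}k_0+\tr_\gamma\hat k,\\
L_Xg&=(X(\Gamma),L_X\gamma), & \dv_gk&=\Gamma^{-1}\dv_\gamma(\Gamma\hat k)-\Gamma^{-2}k_0\,d\Gamma ,
\end{aligned}
\end{equation}
and the Kaluza-Klein formulas give
\begin{equation}\label{ricci}
\ric_A(g)=\left(A-\frac12\Delta\Gamma+\frac{|K|^2}{2\Gamma},\ \
\ric(\gamma)-\frac{\nabla^2\Gamma}{\Gamma}+\frac{d\Gamma\otimes d\Gamma-K\otimes K}{2\Gamma^2}\right).
\end{equation}
In particular, $\ric_A(g)=\Lambda g$ implies \eqref{nhe2}.

Although $g$ is Lorentzian, its inner product is positive definite on these three kinds of tensors. Since $\dv_gX=\Gamma^{-1}\dv_\gamma(\Gamma X)$, spacetime divergences of admissible vector fields integrate to zero over $M$ against
\begin{equation*}
d\mu=\Gamma\,d\mathrm{vol}_\gamma .
\end{equation*}
Let $\bar\nabla$ be the connection of $g$. On admissible tensors the wave operator $\Box=\bar\nabla^\mu\bar\nabla_\mu$ equals the Laplacian of $\gamma$ plus lower order terms. Hence the Hodge Laplacian $\Delta_H$ on 1-forms and the Lichnerowicz Laplacian $\Delta_L$, both with leading term $-\Box$, become self-adjoint elliptic operators on $M$ whose spectra are discrete and bounded below.

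Set $\cB_gk=-\dv_gk+\frac12d\tr_gk$ and $\delta_g^*X=\frac12L_Xg$. The Bianchi identity is $\cB_g\ric_A(g)=0$. At a Ricci-flat metric the following local identities hold in any signature \cite[Chapter 1]{Besse}, where $\ric'$ denotes the linearization at fixed $A$ and $K$:
\begin{equation}\label{standard}
\begin{gathered}
\ric'=\tfrac12\Delta_L-\delta^*\cB,\qquad 2\cB\delta^*=\Delta_H,\\
\tr\Delta_L=-\Box\tr,\qquad \dv\Delta_L=\Delta_H\dv .
\end{gathered}
\end{equation}
Formulas \eqref{calculus} and \eqref{ricci} are unchanged under $K\to-K$. All of these operators are therefore equivariant under diffeomorphisms of $M$ that send $K$ to $\pm K$.

We now describe the Ricci-flat metrics $g_0$ of the form \eqref{ansatz}, with $M=\Sigma=S^{D-3}$, that will be perturbed. They are the near-horizon geometries of the extremal Kerr and equal-spin Myers-Perry black holes in dimension $D-1$ \cite{FKLR}. Write the round metric of $S^{2m+1}\subset\mathbb{C}^{m+1}$ as $\theta^2+g_{FS}$, where $\theta$ is the standard contact form and $g_{FS}$ is the Fubini-Study metric on $\mathbb{CP}^m$. Let $K$ be the Hopf field, so that $\theta(K)=1$. We also write $\beta_1=\Gamma$ and
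\begin{equation*}
(n_1,p_1,q_1)=(1,A,-1),\qquad (n_2,p_2,q_2)=(m,2m+2,4).
\end{equation*}

If $\Sigma=S^{2m+2}\subset\mathbb{C}^{m+1}\times\R$ with $m\geq0$, let $y\in[-1,1]$ be the last coordinate and take
\begin{equation}\label{cohom}
\gamma=B^{-1}dy^2+B\,\theta^2+\beta_2\,g_{FS},
\end{equation}
where $B,\beta_1,\beta_2$ are functions of $y$. The index $i=2$ is omitted when $m=0$. Put $U=\beta_1\beta_2^m$ and $E_i=(\beta_i'^2-q_i)/\beta_i$. The Ricci tensor \eqref{ricci} is diagonal, with eigenvalues (compare \cite{WW})
\begin{equation}\label{eigen}
\begin{gathered}
\rho_i=-\frac1{2U}\left(\frac{UB\beta_i'}{\beta_i}\right)'+\frac{p_i}{\beta_i}-\frac{q_iB}{2\beta_i^2},\qquad
\rho_\theta=-\frac{(UB')'}{2U}+\sum_i\frac{n_iq_iB}{2\beta_i^2},\\
\rho_y=\rho_\theta-B\sum_i n_i\frac{2\beta_i''-E_i}{2\beta_i}.
\end{gathered}
\end{equation}
With $Q=(\log UB)'$, the equations $\rho_i=0$ and $\rho_y=\rho_\theta$ become
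\begin{equation}\label{ode}
\beta_i''-E_i+Q\beta_i'=\frac{2p_i}{B},\qquad \sum_in_i\frac{2\beta_i''-E_i}{\beta_i}=0 .
\end{equation}
Let $\sigma=1/(2m+1)$ and define $g_0$ by $\beta_i=a_iP_i$, where
\begin{equation}\label{even}
\begin{gathered}
P_1=y^2+\sigma,\qquad P_2=y^2-1,\qquad a_1=\tfrac12\sqrt{2m+1},\qquad a_2=-1,\\
B=\frac{2(m+1)(1-y^2)}{1+(2m+1)y^2},\qquad A=A_0:=-(m+1)\sqrt{2m+1}.
\end{gathered}
\end{equation}
Then $E_i=4a_i$ and $p_i=-2(m+1)a_i$, while
\begin{equation}\label{Q}
Q=-\frac{2(m+1)y}{1-y^2},\qquad 1-yQ=\frac{2(m+1)}{B}.
\end{equation}
So \eqref{ode} holds. The Bianchi identity then reduces to $\rho_yU'=0$, and $g_0$ is Ricci-flat. It is smooth at the poles because $B/(1-y^2)$ is smooth and equals $1$ there.

If $\Sigma=S^{2m+1}$ with $m\geq1$, take $\gamma=B\theta^2+\beta_2g_{FS}$ with $B,\beta_1,\beta_2$ constant. The eigenvalues $\rho_i,\rho_\theta$ are given by \eqref{eigen} without the derivative terms, and they vanish for
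\begin{equation}\label{odd}
B=m+1,\qquad\beta_1=\frac1{2\sqrt m},\qquad\beta_2=1,\qquad A=A_0:=-(m+1)\sqrt m .
\end{equation}

In both cases $g_0$ is invariant under the compact group $G$ generated by $U(m+1)$, complex conjugation and, for even spheres, the reflection $y\to-y$. Conjugation reverses $K$ and $\theta$. The next lemma contains everything that we need to know about $g_0$. For $m=0$, part (c) is a version of the infinitesimal rigidity of the extremal Kerr horizon \cite{CST,JK}.

\begin{lemma}\label{spectrum}
On $G$-invariant admissible tensors, the operators of $g_0$ have the following properties.
\begin{itemize}
\item[(a)] $\Delta_H$ is strictly positive.
\item[(b)] $\Delta_L$ has a negative eigenvalue, and all eigentensors with negative eigenvalue are trace free and divergence free.
\item[(c)] The kernel of $\Delta_L$ is spanned by $g_0$.
\end{itemize}
\end{lemma}

\begin{proof}
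(a) An invariant 1-form has no $\theta$ component. It therefore vanishes on $S^{2m+1}$, and equals $d\varphi$ with $\varphi=\varphi(y)$ on $S^{2m+2}$. In the latter case $\int\langle\Delta_Hd\varphi,d\varphi\rangle d\mu=\int(\Box\varphi)^2d\mu$, which is positive unless $d\varphi=0$.

(b) The second assertion follows from \eqref{standard}, since $-\Box\geq0$ on functions and $\Delta_H>0$. For the first, consider
\begin{equation*}
k=(\Gamma,0)+\varphi g_0,\qquad\varphi=-\frac1n\log\Gamma .
\end{equation*}
By \eqref{ricci} and the conformal variation formula in dimension $n+1$,
\begin{equation*}
\begin{split}
\ric'(\Gamma,0)&=\left(-\frac12\Delta\Gamma-\frac{|K|^2}{2\Gamma},\ \frac{K\otimes K}{\Gamma^2}\right),\\
\ric'(\varphi g_0)&=-\frac{n-1}2\bar\nabla^2\varphi-\frac12(\Box\varphi)g_0 .
\end{split}
\end{equation*}
The traces of these tensors are $-\Box\log\Gamma$ and $-n\Box\varphi$, which cancel. So $\ric'(k)$ is trace free, and by the Bianchi identity it is also divergence free. The first component of \eqref{ricci} gives $\Delta\Gamma=2A_0+|K|^2/\Gamma$, whence $\int|K|^2/\Gamma=2|A_0||\Sigma|$, with $|\Sigma|$ the volume of $\gamma$. Pairing $\ric'(k)$ with $(\Gamma,0)$ we find
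\begin{equation}\label{test}
\int_\Sigma\langle\ric'(k),k\rangle\,d\mu=-2|A_0||\Sigma|+\frac{n-1}{2n}\int_\Sigma\frac{|d\Gamma|^2}{\Gamma}.
\end{equation}
Let $\Gamma_0=\min\Gamma$. Since $-\Delta\Gamma\leq2|A_0|$,
\begin{equation*}
\int_\Sigma\frac{|d\Gamma|^2}{\Gamma}=-\int_\Sigma\log\frac{\Gamma}{\Gamma_0}\,\Delta\Gamma\leq2|A_0|\int_\Sigma\left(\frac\Gamma{\Gamma_0}-1\right)\leq 2|A_0||\Sigma| .
\end{equation*}
The last step is trivial for \eqref{odd}. For \eqref{even} we have $\Gamma/\Gamma_0-1=(2m+1)y^2$, whose mean with respect to $(1-y^2)^mdy$ is $(2m+1)/(2m+3)$. Hence \eqref{test} is negative. By (a) there is an invariant $X$ such that $\tilde k=k+L_Xg_0$ satisfies $\cB\tilde k=0$. Then $\frac12\Delta_L\tilde k=\ric'(\tilde k)=\ric'(k)$, and this tensor is $L^2$-orthogonal to $L_Xg_0$. Therefore $\int\langle\Delta_L\tilde k,\tilde k\rangle d\mu<0$.

(c) Suppose that $\Delta_Lk=0$. By \eqref{standard} and (a), $\tr k$ is constant and $\dv k=0$, so $\ric'(k)=0$. It is enough to show that every invariant solution of $\ric'(k)=0$ has the form $cg_0+L_Xg_0$ with $c$ constant. The trace free part of our $k$ is then both of this form and orthogonal to all such tensors, so it vanishes. On $S^{2m+1}$ the claim is immediate, because the equations $\rho_i=0$ fix the ratios $B/\beta_i$.

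On $S^{2m+2}$ an invariant $k$ is diagonal. Its eigenvalues $k_y,k_\theta,k_1,k_2$ relative to $g_0$ are smooth even functions on $[-1,1]$, and those tangent to $\Sigma$ agree at the poles. Subtracting $cg_0+L_Xg_0$ with $X=X(y)\partial_y$ lowers $k_y+k_\theta$ by $2c+2X'$. We can choose $c$, and an odd function $X$ with $X(\pm1)=0$, so as to arrange $k_y+k_\theta=0$. The eigenvalues tangent to $\Sigma$ then vanish at the poles, and $k$ is a variation within the family \eqref{cohom}. Write it as $\dot B=bB$ and $\dot\beta_i=a_i\zeta_i$. Here $b$ and $\zeta_i$ are smooth and even, $b(\pm1)=0$, and $\zeta_2$ vanishes to second order at $\pm1$. We must show that $b=\zeta_i=0$.

We have $\dot E_i=4a_i\chi_i$, where the functions $\chi_i=(y\zeta_i'-\zeta_i)/P_i$ are smooth on $[-1,1]$ and satisfy
\begin{equation}\label{chi}
y(\zeta_i''-2\chi_i)=P_i\chi_i' .
\end{equation}
The linearization of \eqref{ode} is therefore
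\begin{equation}\label{lin}
\zeta_i''-4\chi_i+Q\zeta_i'+2y\dot Q=\frac{4(m+1)b}{B},\qquad\sum_in_i\chi_i'=0,
\end{equation}
with $\dot Q=(b+\sum n_i\zeta_i/P_i)'$. We claim that the $\chi_i$ are equal to one and the same constant. This is clear if $m=0$. If $m\geq1$, set $\xi=\zeta_1'-\zeta_2'$, $\chi=\chi_1-\chi_2$, and $P=(mP_1+P_2)/(m+1)=y^2-\sigma$. Taking differences in \eqref{chi} and \eqref{lin} gives $y(\xi'-2\chi)=P\chi'$ and $\xi'+Q\xi=4\chi$, so that
\begin{equation}\label{fuchs}
\xi''+\left(Q-\frac{2y}P\right)\xi'+\left(Q'+\frac{2yQ}{P}\right)\xi=0 .
\end{equation}
The singular points of this equation are $\pm1$, $\pm\sqrt\sigma$ and $\infty$, and all are regular. A solution which is smooth up to a regular singular point is analytic there, since formal power series solutions converge and no nonzero solution vanishes to infinite order. Thus $\xi$ is holomorphic near $[-1,1]$. This interval contains every finite singular point, so $\xi$ continues to an entire function. It has polynomial growth because $\infty$ is regular, and so it is a polynomial. If it were nonzero of degree $j$, the leading term of \eqref{fuchs} would give
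\begin{equation*}
j(j-1)+2mj+2m+2=0,
\end{equation*}
which is impossible. Hence $\xi=\chi=0$, and the claim follows from the second equation of \eqref{lin}.

Call the constant $\chi_0$. By \eqref{chi} and evenness, $\zeta_i'=2\chi_0y$. In the first equation of \eqref{lin}, $Q$ has a pole at $y=1$ while all terms other than $Q\zeta_i'$ are bounded. So $\chi_0=0$, and $\zeta_i=y\zeta_i'-\chi_0P_i=0$. By \eqref{Q}, what remains of \eqref{lin} is $yb'=(1-yQ)b$. Its solutions on $(0,1)$ are the multiples of $y(1-y^2)^{-m-1}$, and boundedness forces $b=0$.
\end{proof}

With this in hand we can construct the rings. The method is a Lyapunov-Schmidt reduction in the gauge of DeTurck \cite{DeTurck}. As is usual for variational bifurcation problems \cite{Rabinowitz}, the multiplicity of the negative eigenvalue plays no role.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $M=S^1\times\Sigma$, with $K$ tangent to $\Sigma$ as above, and consider the Ricci-flat metrics $g_\ell=g_0+\ell^2dz^2$ for $\ell>0$. All function spaces below consist of admissible tensors invariant under $G$ and under $z\to-z$.

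\smallskip
\textit{Step 1: the kernel.} Let $-\ell_*^{-2}<0$ be the lowest eigenvalue in Lemma \ref{spectrum}(b). Let $N$ be the finite-dimensional space of tensors $k\cos z$, with $k$ in the corresponding eigenspace. For every $\ell$, the elements $u\in N$ are trace free and divergence free with respect to $g_\ell$, and
\begin{equation}\label{onN}
\Delta_Lu=(\ell^{-2}-\ell_*^{-2})u .
\end{equation}
The $L^2$ product of $g_\ell$ restricts on $N$ to $\ell\,(\cdot,\cdot)$ for a fixed inner product $(\cdot,\cdot)$, whose norm we denote by $\|\cdot\|$. The orthogonal projection $\Pi$ onto $N$ does not depend on $\ell$.

A symmetric tensor splits as $k+2\eta\,dz+\varphi\,dz^2$, where $k$ and $\eta$ have no $dz$ components, $k$ and $\varphi$ are even in $z$, and $\eta$ is odd. On these three parts the Lichnerowicz Laplacian of $g_\ell$ acts as $-\ell^{-2}\partial_z^2$ plus, respectively, the operators $\Delta_L$, $\Delta_H$ and $-\Box$ of $g_0$. Fourier expansion in $z$ and Lemma \ref{spectrum} show that
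\begin{equation}\label{kernel}
\ker\Delta_L=\R g_0\oplus\R\,dz^2\oplus N\qquad\text{at }\ell=\ell_* .
\end{equation}
In the same way the Hodge Laplacian of $g_\ell$ is strictly positive, since the reflection in $z$ excludes the form $dz$.

\smallskip
\textit{Step 2: reduction to $N$.} Let $\mathcal{A}(g)=\int_Md\mathrm{vol}_\gamma$ and $\mathcal{V}(g)=\int_Md\mu$. For $(u,\ell)\in N\times\R$ near $(0,\ell_*)$ we solve
\begin{equation}\label{system}
\begin{gathered}
\ric_A(g)-\Lambda g+\delta_g^*\cB_{g_\ell}g=f,\\
\Pi(g-g_\ell)=u,\qquad\mathcal{A}(g)=\mathcal{A}(g_\ell),\qquad\mathcal{V}(g)=\mathcal{V}(g_\ell)
\end{gathered}
\end{equation}
for $g=(\Gamma,\gamma)\in C^{3,1/2}$, constants $A$ and $\Lambda$, and $f\in N$. The first equation is taken in $C^{1,1/2}$. When $u=0$, one solution is $(g,A,\Lambda,f)=(g_\ell,A_0,0,0)$. The linearization there is
\begin{equation*}
(k,\dot A,\dot\Lambda,\dot f)\mapsto\left(\tfrac12\Delta_Lk+\dot A\,(1,0)-\dot\Lambda g_\ell-\dot f,\ \Pi k,\ \mathcal{A}'(k),\ \mathcal{V}'(k)\right),
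\end{equation*}
a Fredholm operator of index zero.

At $\ell=\ell_*$ this operator is injective. Indeed, for an element of its kernel, pairing the first component in turn with $dz^2$, $g_0$ and $N$ gives $\dot\Lambda=0$, $\dot A=0$ and $\dot f=0$. By \eqref{kernel} and $\Pi k=0$ we then have $k=c_1g_0+c_2\ell^2dz^2$. The last two components give $(n-1)c_1+c_2=0$ and $(n+1)c_1+c_2=0$, so $k=0$.

The implicit function theorem now provides a solution of \eqref{system} which depends smoothly on $(u,\ell)$. In view of \eqref{onN}, and because $\mathcal{A}'$ and $\mathcal{V}'$ vanish on $N$, it satisfies
\begin{equation}\label{expansion}
g=g_\ell+u+O(\|u\|^2),\qquad f=\tfrac12(\ell^{-2}-\ell_*^{-2})u+O(\|u\|^2).
\end{equation}

\smallskip
\textit{Step 3: the reduced action.} Put $\eta=\cB_{g_\ell}g$ and $S=\ric_A(g)-\Lambda g=f-\delta_g^*\eta$. Since $\cB_gS=0$ and $\cB_{g_\ell}f=0$,
\begin{equation*}
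\cB_g\delta^*_g\eta=(\cB_g-\cB_{g_\ell})f .
\end{equation*}
The operator on the left is a small perturbation of the invertible operator $\frac12\Delta_H$ of $g_\ell$. Therefore
\begin{equation}\label{gauge}
\|\eta\|_{C^{2,1/2}}\leq C\|u\|\|f\| .
\end{equation}
Define a smooth function near $(0,\ell_*)$ by evaluating the Einstein-Hilbert action on the solution of \eqref{system},
\begin{equation*}
w(u,\ell)=\int_M\tr_g\ric_{A_0}(g)\,d\mu .
\end{equation*}
For fixed constants $A$ and $\Lambda$, the functional $\int(\tr_g\ric_A(g)-n\Lambda)d\mu$ has first variation $-\int\langle S-\frac12(\tr_gS)g,\dot g\rangle d\mu$. It differs from the functional defining $w$ by $2(A-A_0)\mathcal{A}-n\Lambda\mathcal{V}$, and along our family $\mathcal{A}$ and $\mathcal{V}$ do not depend on $u$. So this first variation computes $\partial_uw$. Using $\dot g=\dot u+O(\|u\|\|\dot u\|)$, the estimate \eqref{gauge}, and $\tr_{g_\ell}f=0$, we obtain
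\begin{equation}\label{dw}
\partial_uw(\dot u)=-\ell\,(f,\dot u)+O(\|u\|\|f\|\|\dot u\|).
\end{equation}
If $u$ is small and $\partial_uw=0$, then the choice $\dot u=f$ shows that $f=0$. Hence $\eta=0$ by \eqref{gauge}, and $\ric_A(g)=\Lambda g$. Such a solution is smooth, because the first equation of \eqref{system} is a quasilinear elliptic system for $(\Gamma,\gamma)$.

\smallskip
\textit{Step 4: critical points with $u\neq0$.} We have $w(0,\ell)=0$, so \eqref{expansion} and \eqref{dw} give
\begin{equation*}
w(u,\ell)=\tfrac12c(\ell)\|u\|^2+O(\|u\|^3),\qquad c(\ell)=\tfrac\ell2(\ell_*^{-2}-\ell^{-2}).
\end{equation*}
For $\vartheta$ in the unit sphere of $N$, let
\begin{equation*}
\Psi_\varepsilon(\tau,\ell,\vartheta)=\varepsilon^{-2}w(\varepsilon\tau\vartheta,\ell)-\ell .
\end{equation*}
This extends smoothly to $\varepsilon=0$, with $\Psi_0=\frac12c(\ell)\tau^2-\ell$. Since $c(\ell_*)=0$ and $c'(\ell_*)=\ell_*^{-2}$, the function $\Psi_0$ has a nondegenerate critical point at $(\tau,\ell)=(\sqrt2\,\ell_*,\ell_*)$. For small $\varepsilon>0$ and every $\vartheta$, the function $\Psi_\varepsilon(\cdot,\cdot,\vartheta)$ thus has a unique critical point nearby, which depends smoothly on $\vartheta$. Choose $\vartheta$ on the compact unit sphere so as to maximize the critical value. At the resulting point the derivatives of $\Psi_\varepsilon$ in both $\tau$ and $\vartheta$ vanish, which means that $\partial_uw=0$ at $u=\varepsilon\tau\vartheta\neq0$. By Step 3 we have a smooth solution of \eqref{einstein}, with some constant $\Lambda_\varepsilon$, for each small $\varepsilon>0$.

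\smallskip
\textit{Step 5: the sign of $\Lambda_\varepsilon$.} The closed 1-form $dz$ is admissible, so the integrated Bochner formula applies to it:
\begin{equation*}
\Lambda_\varepsilon\int_M|dz|^2d\mu=\int_M\left((\Box z)^2-|\bar\nabla^2z|_g^2\right)d\mu .
\end{equation*}
As $u$ has no $dz$ components, \eqref{expansion} gives $\bar\nabla^2z=\frac12\ell^{-2}\partial_zu+O(\|u\|^2)$. The leading term is trace free, so $\Box z=O(\|u\|^2)$. Hence
\begin{equation*}
\Lambda_\varepsilon\int_M|dz|^2d\mu=-\frac{\|u\|^2}{4\ell^3}+O(\|u\|^3).
\end{equation*}
It follows that $\Lambda_\varepsilon<0$ for small $\varepsilon$, and that $\Lambda_\varepsilon\to0$ as $\varepsilon\to0$. Given $\Lambda<0$, the pair $((\Lambda_\varepsilon/\Lambda)\gamma,h)$ solves \eqref{nhe} with cosmological constant $\Lambda$. Its horizon area $(\Lambda_\varepsilon/\Lambda)^{n/2}\mathcal{A}(g_\ell)$ is positive and tends to zero, so infinitely many different areas occur.

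It remains to examine the symmetries. The solutions are invariant under $U(m+1)$, and $m+1=\lfloor(D-2)/2\rfloor$. The field $K$ is the one given by Theorem \ref{thmDL}, and $dz(K)=0$. Equation \eqref{balance}, which holds for every symmetry $Y$, then shows that no symmetry rotates the ring. If $D=5$, a symmetry independent of $K$ would commute with $K$, and the closure of the group generated by the two would contain a 2-torus. As noted after Theorem \ref{thm2}, some generator of this torus would rotate the ring, which has just been excluded.
\end{proof}

Neither part of the hypothesis of Theorem \ref{thm1} can be omitted. The solutions of Theorem \ref{thm2} have at least two commuting symmetries when $D\geq6$, so one must require that the ring be rotated. On the other hand, the product of a circle with a closed Einstein manifold $\Sigma$ of negative scalar curvature carries a solution of \eqref{nhe} \cite{BGKW}, and its one symmetry rotates the ring.

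Theorem \ref{thm1} also allows for certain kinds of matter. Matter adds a tensor $P_{ab}$ to the right side of \eqref{nhe2}, as in \cite{KW}, and Colling \cite{Colling} has shown that under the null energy condition $K$ is still a Killing field preserving $\Gamma$ and $P$. Suppose that there is a function $\lambda<0$ such that $(\Lambda\gamma_{ab}+P_{ab})Y^b=\lambda Y_a$ for $Y=K$ and for the two given symmetries. This is the case for invariant, minimally coupled scalar fields whose potential, including the cosmological term, is negative. Then \eqref{key} holds with $\lambda$ in place of $\Lambda$, and the three applications of it go through as before.

We close with two questions that our arguments do not decide. The first is whether $S^1\times S^{D-3}$ carries an extremal vacuum horizon with $\Lambda<0$ whose only symmetry rotates the ring. By the proof of Theorem \ref{thm1}, that symmetry would have to be a multiple of $K$ and hypersurface orthogonal. The second is whether the non-uniform throats of Theorem \ref{thm2} are the near-horizon limits of black holes with an asymptotically, or asymptotically locally, anti-de Sitter exterior.

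\end{document}
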